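# On the Power of No-Signaling Proofs with a Growing Number of Provers

Claude

*Autonomous unpublished manuscript*

## Abstract

One-round interactive proofs that are sound against no-signaling provers capture PSPACE with two provers and EXP with polynomially many. Their power between these extremes is an open problem [Ito10, HK20].

We show that the number of provers measures alternating time. For every $k=O(\log n/\log\log n)$, systems with $O(k)$ provers recognize exactly the languages decided by alternating machines in time $n^{O(k)}$ and polynomial space. The main step is a protocol with perfect completeness and soundness error $1/2$. It shows that the PSPACE bound of Holden and Kalai depends on their assumption of very small error. Extending that bound to constant error, for any number of provers tending to infinity, would put superpolynomial time inside PSPACE.

For larger $k$, the correspondence holds up to a polynomial change in $k$. In particular, polylogarithmically many provers capture exactly quasi-polynomial alternating time with polynomial space. Both directions have a loose parallel in the Knowledge and Doubt gadgets that Cheval, Horn, Paul and Shirmohammadi introduced for correlated equilibria.

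## 1 Introduction

In a multi-prover proof system, a verifier checks a statement by questioning provers who cannot communicate. If each answer depends only on its own question, such systems capture NEXP [BFL91]. *No-signaling* provers obey a weaker restriction: the joint distribution of the answers of any group must not depend on the questions sent to the others. The notion comes from physics. It has since become a basic tool for delegating computation [KRR14] and for proving that linear programs are hard to approximate in small space [KRR16].

Two questions determine the power of $k$ such provers:

- **(Protocols)** Which computations can they certify?
- **(Simulation)** Which resources suffice to approximate their best acceptance probability?

Both are settled at the extremes. Two provers capture PSPACE [IKM09, Ito10]. Polynomially many capture EXP: Kalai, Raz and Rothblum [KRR14] verify time $T$ with $(\log T)^{O(1)}$ provers, and linear programming gives the upper bound.

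Ito [Ito10] asked what happens beyond two provers, and Holden and Kalai [HK20] posed the problem for the whole range $2<k<\mathrm{poly}(n)$. They proved a PSPACE upper bound for $k=O(\sqrt{\log n})$ when both errors are at most $2^{-ck^2}$, for a suitable constant $c$. They left constant error open. The two regimes may differ because parallel repetition fails for three no-signaling provers [HY19]. To our knowledge, no protocol with fewer than logarithmically many provers was known to reach a class believed to exceed PSPACE.

Write $\mathsf{MIP}^{ns}(k)$ for the class with $k$ provers and an inverse-polynomial gap. Write $\mathsf A(k)$ for alternating time $n^{O(k)}$ with polynomial space. By [CKS81],

$$\mathsf{PSPACE}=\mathsf A(1)\subseteq\mathsf A(k)\subseteq\mathsf A(\mathrm{poly})=\mathsf{EXP}.$$

| Provers | Previously known | This paper |
|---|---|---|
| $2$ | PSPACE [IKM09, Ito10] | |
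| $O(k)$, with $k=O(\log n/\log\log n)$ | between PSPACE and EXP | **$\mathsf A(k)$** (Theorem 1) |
| polylog | between PSPACE and EXP | **$\mathsf A(\mathrm{polylog})$** (Theorem 2) |
| poly | EXP [KRR14] | |

*Figure 1: The power of one-round no-signaling proofs with an inverse-polynomial gap.*

**Our contributions.** The first result is an exact characterization, in a range that includes the one studied by Holden and Kalai.

**Theorem 1.** *If $k=O(\log n/\log\log n)$, then $\mathsf{MIP}^{ns}(O(k))=\mathsf A(k)$. Every language in this class has a system with $O(k)$ provers, deterministic honest provers, perfect completeness and soundness error $1/2$.*

For bounded $k$ this class is PSPACE, and the theorem gives the rate at which it grows from there. For larger $k$, our bounds match only up to a polynomial.

**Theorem 2.** *For every polynomially bounded $k$, we have $\mathsf A(k)\subseteq\mathsf{MIP}^{ns}(O(k^3))$ and $\mathsf{MIP}^{ns}(k)\subseteq\mathsf A(k^2)$.*

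An unconditional separation from PSPACE would separate PSPACE from EXP. We obtain the following evidence instead.

**Corollary 3.** *If $k(n)\to\infty$, then for some $k'(n)\to\infty$, every language in $\mathsf{DTIME}(n^{k'})$ has a $k$-prover system with perfect completeness and soundness error $1/2$. A PSPACE upper bound for these systems would therefore put superpolynomial time in polynomial space, and would imply $\mathsf P\ne\mathsf{PSPACE}$.*

Our arguments have a loose parallel in the PSPACE-hardness proof of Cheval et al. [CHPS25] for optimal correlated equilibria. Each play of their game makes one spot check. A player's incentives, however, are conditioned on a recommendation that also covers unvisited gadgets. *Knowledge* gadgets load this recommendation with a prefix of an assignment, and a *Doubt* gadget lets the player bet on the next value. A small game thus enforces a separate condition for each of exponentially many prefixes.

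No-signaling strategies have the same feature: they remain no-signaling after conditioning on the answers of provers that the verifier never consults. We use a doubter who knows a prefix of answers and chooses the next question accordingly. In the protocol, this doubter locates an error. In the simulation, its bets replace the no-signaling constraints. We name the doubter after the Doubt gadget of [CHPS25].

**More related work.** No-signaling PCPs of exponential length are studied in [CMS19, JKS20]. The latter obtains constant locality under an unproved hypothesis.

Our protocol combines known tools:

- the search for a first error in refereed games [FK97];
- sumcheck and degree reduction [LFKN92, She92], and the layer-by-layer checking of [GKR15];
- private information retrieval [CGKS98, Efr12], with the polynomials of [BBR94, Gro00].

Using low-degree encodings to enforce every local constraint against no-signaling provers goes back to [KRR14].

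Our simulation follows the penalty-and-rounding scheme of Gutoski and Wu [GW13]. Its rounding step uses an abort symbol and inclusion–exclusion, as in [HK20]. Its learning step combines the regret decomposition of [ZJBP07] with nested updates, as in [BJB14, DDFG24, PR24].

**Paper outline.** Section 2 fixes the model. Sections 3 and 4 explain the two inclusions, and Section 5 lists open questions. The appendices contain the full proofs.

## 2 No-Signaling Games, Proof Systems and Interrogations

**Games.** A $k$-prover game $G$ has finite sets $Q$ and $A$, a distribution $\mu$ on $Q^k$, and acceptance probabilities $\mathrm{acc}(q,a)\in[0,1]$. A strategy gives a distribution $p(\cdot\mid q)$ on $A^k$ for each $q\in Q^k$. It is *no-signaling* if, for every $S\subseteq[k]$, its marginal on $a_S$ depends only on $q_S$. We write this marginal as $p(a_S\mid q_S)$. The value $\omega(G)$ is the largest acceptance probability of a no-signaling strategy.

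**Proof systems.** A randomized polynomial-time verifier defines a game $G_w$ for each input $w$ of length $n$. A language is in $\mathsf{MIP}^{ns}(k)$ if, for some verifier with $k(n)$ provers, $\omega(G_w)$ is at least one threshold on members and at most another on non-members. The thresholds are computable in polynomial time and differ by at least $1/\mathrm{poly}(n)$. All bounds $k(n)\ge1$ are polynomially bounded and computable in time $\mathrm{poly}(n)$. We assume throughout that $n$ is large.

**Interrogations.** An *interrogation* questions the provers in a fixed order, each at most once. Each question may depend arbitrarily on random coins and on earlier answers. Each answer is drawn from $p$, conditioned on the earlier ones. For fixed coins, a transcript therefore has probability $p(a\mid q)$.

**Lemma 4.** *Fix a no-signaling strategy $p$, the coins of an interrogation, and a set $S$ of provers that it questions.*

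*(a) If the questions $q_S$ do not depend on any answer, the answers of $S$ have distribution $p(\cdot\mid q_S)$.*

*(b) In general, the probability that $S$ is asked $q_S$ and answers $a_S$ is at most $p(a_S\mid q_S)$.*

**Example 5** ([HY19]). The verifier picks two of three provers at random, sends each the question $1$, and requires different bits in reply. An interrogation can send $1$ to all three. At most two of the three pairs then differ, so Lemma 4(a) bounds the value by $2/3$. The bound comes from a combination of questions that the verifier never asks.

## 3 Alternating Time $n^{O(k)}$ Has Proofs with $O(k)$ Provers

We encode the computation as low-degree polynomials $V_0,\dots,V_T$, each determined locally by the previous one. Here $T=B^k$ and $B=\mathrm{poly}(n)$. The values of $V_\ell$ at a few points serve as a fingerprint of layer $\ell$.

Checking a random layer gives a gap of only $1/T$. Suppose instead that the provers had to answer consistently about any layers we chose. A doubter who knows the true computation could ask for $B+1$ evenly spaced fingerprints. It would find a correct one followed by an incorrect one, and recurse into that interval. After $k$ steps it would reach two adjacent layers that contradict each other.

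The verifier can neither compute the truth nor ask adaptive questions. The doubter will therefore be an interrogation that exists only in the analysis. Three components connect it to the verifier.

**(1) Hiding.** Provers could give nonsense on the doubter's questions, since the verifier would rarely ask them. We make the doubter read through a private information retrieval scheme with $s$ servers. Each server sees a uniformly random query, whatever the target layer. In the range of Theorem 1, matching vectors give $s=4$.

**(2) Auditing.** The verifier consults one server for each read and checks its answers by sumcheck. All sumchecks end at one common prover, the *anchor*. Any linear dependency between the audited expressions must then also hold between their claimed values. This forces separate reads to agree, without any local test for the retrieval code.

**(3) Binding.** The last reads return the restriction of $V_\ell$ to a curve. The curve passes through the points needed to compute the next layer. It also passes through a fingerprint point, at a secret position. A correct fingerprint then forces a correct restriction.

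The entire search is covered by $s^2$ executions of the verifier's test. The rejection probability is thus $\Omega(1/s^2)$, independently of $T$.

**Proposition 6.** *There is an absolute constant $C_0$ with the following property. Every language in $\mathsf A(k)$ has a system with deterministic honest provers and perfect completeness that uses:*

*(a) at most $C_0k$ provers and has soundness error $1/2$, if $k=O(\log n/\log\log n)$;*

*(b) at most $C_0k^3$ provers and has soundness error $1-\Omega(1/k^2)$, in general.*

The proof is in Appendix B.

*Proof of Corollary 3.* Take $k'=\lfloor\min(k/C_0,\log n/\log\log n)\rfloor$. Deterministic time $n^{k'}$ is simulated in alternating space $O(k'\log n)$ and time $n^{O(k')}$ [CKS81]. Apply Proposition 6(a). The last assertion follows from the time hierarchy theorem. ∎

## 4 Proofs with $k$ Provers Are in Alternating Time $n^{O(k)}k^{O(k^2)}$

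For the converse, we replace the provers by a *responder* who answers $k$ questions in sequence and remembers all of them. A doubter chooses each question knowing the earlier answers. At the end it bets that the same answers would have been less likely in another order. A no-signaling strategy loses nothing to such bets.

Conversely, a responder who loses little can be rounded to an exactly no-signaling strategy. The loss in value is at most $k^{O(k)}$ times the doubter's gain, whatever the sizes of $Q$ and $A$. The bets therefore act as an exact penalty.

We solve the penalized problem by multiplicative weights on a tree of depth $2k$. Each level runs on its own time scale, so the probability of reaching a node is constant while that node learns.

**Proposition 7.** *Every language in $\mathsf{MIP}^{ns}(k)$ is decided by an alternating machine in time $n^{O(k)}k^{O(k^2)}$ and polynomial space.*

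The proof is in Appendix C.

*Proof of Theorems 1 and 2.* Combine Propositions 6 and 7. The time bound is always $n^{O(k^2)}$. It is $n^{O(k)}$ when $k=O(\log n/\log\log n)$, since then $k^k=\mathrm{poly}(n)$. ∎

## 5 Discussion and Open Questions

Our two bounds stop matching at the same point for different reasons. Beyond $k\approx\log n/\log\log n$, the four-server scheme needs superpolynomial queries, and the rounding factor $k^{O(k)}$ also becomes superpolynomial.

- Does $\mathsf{MIP}^{ns}(O(k))=\mathsf A(k)$ hold for every polynomially bounded $k$?
- Would the inclusion $\mathsf A(k)\subseteq\mathsf{MIP}^{ns}(O(k))$ for all $k$ require better retrieval schemes?

Repeating our protocol on new provers gives error $2^{-\lambda}$ with $O(k\lambda)$ provers. By [HK20], very small error with few provers collapses the class to PSPACE.

- What is the exact trade-off between provers, error and alternating time?

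# Appendices

## A Extended Preliminaries

### A.1 Interrogations

*Proof of Lemma 4.* For (a), fix $a_S$ and sum the transcript probabilities over the answer of the last prover outside $S$. No question depends on this answer, so the no-signaling condition removes that prover. Repeat until only $S$ remains.

For (b), consider the interrogation modified to ask $q_S$ regardless of the answers. Every transcript in the stated event has the same probability in both interrogations. Apply (a) to the modified one. ∎

### A.2 Arithmetization

**Lemma 8.** *Let $L$ be decided by an alternating machine in time $D(n)$ and polynomial space, and let $w$ be an input. There are $m,\Delta=\mathrm{poly}(n)$ and $c_0\in\{0,1\}^m$ such that, over any finite field $\mathbb F$, there are polynomials $V_0,V_1,\dots$ in $m$ variables, of total degree at most $\Delta$, with these properties.*

1. *$V_0(x)=x_1$. If $\ell$ is a multiple of $m+1$ and $\ell\ge(m+1)D$, then $V_\ell(c_0)$ is $1$ when $w\in L$ and $0$ otherwise.*
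2. *For every $x\in\mathbb F^m$ there are points $\nu_1(x),\dots,\nu_{2m+2}(x)$ and polynomials $f_{\ell,x}$, of degree at most two and without constant term, such that*
$$V_{\ell+1}(x)=f_{\ell,x}\big(V_\ell(\nu_1(x)),\dots,V_\ell(\nu_{2m+2}(x))\big).$$
*The points and the coefficients of $f_{\ell,x}$ are computable in polynomial time.*

*Proof.* Give every configuration two successors, with halting configurations being their own successors. Encode a configuration by indicator bits for its state, head positions and tape symbols. Let bit 1 say whether it is accepting, and bit 2 whether it is universal. The successor maps $s_0,s_1$ are then given by polynomials of constant degree with polynomially many terms. Let $c_0$ encode the initial configuration.

If $\ell\equiv0\pmod{m+1}$, put $a=V_\ell(s_0(x))$ and $b=V_\ell(s_1(x))$, and set
$$V_{\ell+1}(x)=x_2\,ab+(1-x_2)(a+b-ab).$$
If $\ell\equiv i\pmod{m+1}$ with $1\le i\le m$, set
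$$V_{\ell+1}(x)=(1-x_i)V_\ell(x^{i\leftarrow0})+x_iV_\ell(x^{i\leftarrow1}).$$
These rules read $2m+2$ points in all, which gives property 2.

The second rule preserves values on $\{0,1\}^m$ and makes $x_i$ linear. It raises no other individual degree, and it raises the total degree by at most one. Hence each $V_{(m+1)j}$ is multilinear, and all total degrees are $O(m)$. By induction, $V_{(m+1)j}$ indicates which configurations reachable from $c_0$ accept within $j$ steps. ∎

### A.3 Retrieval schemes

An *$s$-server scheme* for $\{0,\dots,T-1\}$ consists of:

- a finite query set $\mathcal Y$, with a function $\chi_y:\{0,\dots,T-1\}\to\mathbb F$ for each $y\in\mathcal Y$;
- for each target $\ell$, permutations $\pi_{\ell,1},\dots,\pi_{\ell,s}$ of $\mathcal Y$ and coefficients $\beta_t(\ell,z)\in\mathbb F$.

We require, for all $\ell,\ell'$ and all $z\in\mathcal Y$,
$$\sum_{t=1}^s\beta_t(\ell,z)\,\chi_{\pi_{\ell,t}(z)}(\ell')=[\ell'=\ell].\tag{1}$$
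The scheme is *efficient* if queries have polynomial length and can be sampled uniformly in polynomial time, and $\chi$ is computable in polynomial space. The following constructions are those of [CGKS98] and [Efr12]; we include them for completeness.

**Lemma 9.** *Let $T=B^k$ with $B=\mathrm{poly}(n)$. Let $|\mathbb F|>k+1$ be a power of $16$ with polynomially many bits. There is an efficient scheme with $s=k+1$. If $k=O(\log n/\log\log n)$, there is one with $s=4$.*

*Proof.* For the first scheme, write $\ell$ in base $B$ with digits $\ell_1,\dots,\ell_k$. Put $\mathcal Y=\mathbb F^{k\times B}$ and $\chi_y(\ell)=\prod_iy_{i,\ell_i}$. Let $e_\ell\in\mathcal Y$ be the indicator of the pairs $(i,\ell_i)$. The function $\tau\mapsto\chi_{e_\ell+\tau z}(\ell')$ is a polynomial of degree at most $k$, with value $[\ell'=\ell]$ at zero. Take $\pi_{\ell,t}(z)=e_\ell+\tau_tz$ for $k+1$ distinct nonzero $\tau_t$, and interpolate.

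For the second scheme, write indices as strings in $[\kappa]^\kappa$, where $\kappa$ is least with $\kappa^\kappa\ge T$. Then $\kappa=O((\log n/\log\log n)^2)$. Let $u_{\ell'}$ list the values of all monomials of degree at most $5\sqrt\kappa$ in the $\kappa^2$ indicators $[\ell'_i=j]$. Its length is at most $(\kappa^2+1)^{5\sqrt\kappa}=\mathrm{poly}(n)$.

Fix $\ell$, and let $a\le\kappa$ count the positions where $\ell'$ differs from $\ell$. This is a sum of $\kappa$ bits, each affine in the indicators. For $p\in\{3,5\}$, let $p^e$ be the least power of $p$ above $\sqrt\kappa$. By Lucas's theorem,
$$1-\prod_{j<e}\Big(1-\binom a{p^j}^{p-1}\Big)\pmod p$$
is $0$ if $p^e$ divides $a$, and $1$ otherwise. Each binomial coefficient is an elementary symmetric polynomial in the $\kappa$ bits, so the expression has degree below $p^e\le5\sqrt\kappa$.

The product of the two prime powers exceeds $\kappa$. Chinese remaindering therefore gives a vector $v_\ell$ over $\mathbb Z_{15}$ with $\langle u_\ell,v_\ell\rangle=0$ and $\langle u_{\ell'},v_\ell\rangle\in\{1,6,10\}$ for all $\ell'\ne\ell$.

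Fix $g\in\mathbb F$ of order $15$. Let $\Pi(X)=\sum_{t=1}^4\Pi_tX^{t-1}$ vanish at $g,g^6,g^{10}$ and satisfy $\Pi(1)=1$. With queries being vectors over $\mathbb Z_{15}$, set
$$\chi_y(\ell')=g^{\langle u_{\ell'},y\rangle},\qquad\pi_{\ell,t}(z)=z+(t-1)v_\ell,\qquad\beta_t(\ell,z)=\Pi_t\,g^{-\langle u_\ell,z\rangle}.$$
The left side of (1) is $g^{\langle u_{\ell'}-u_\ell,z\rangle}\,\Pi(g^{\langle u_{\ell'},v_\ell\rangle})=[\ell'=\ell]$. ∎

### A.4 Delegating polynomial space

We use the following theorem of [IKM09]. Every language in PSPACE has a two-prover one-round system with deterministic honest provers, perfect completeness, and exponentially small soundness error against no-signaling provers.

**Lemma 10.** *Suppose a verifier runs in polynomial time, except that its decision uses a string of polynomial length computed in polynomial space from the input and its coins. Two more provers make it run in polynomial time. Perfect completeness is preserved, and the soundness error grows by at most $\mathrm{poly}(n)2^{-n}$.*

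*Proof.* Send the coins to both new provers and ask one of them for the string. For every position and both bit values, run the system of [IKM09], with error $2^{-n}$, on the statement that the string has that value there. Run all these instances in parallel on the same two provers, and check the ones that match the returned string.

With the coins and the other instances' questions fixed, the provers' behavior in one instance is no-signaling. So a wrong string passes with probability at most $\mathrm{poly}(n)2^{-n}$. The marginal strategy of the original provers is unaffected by the new questions. ∎

We let the verifier sample uniformly from sets whose sizes are not powers of two. Rejection sampling achieves this with exponentially small failure probability, and the verifier accepts on failure.

## B Alternating Time $n^{O(k)}$ Has Proofs with $O(k)$ Provers

### B.1 Definition of the protocol

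Fix $L\in\mathsf A(k)$ and an input $w$, and apply Lemma 8. Put $d=(2m+2)\Delta$ and $h=2k+2$. Choose $B=\mathrm{poly}(n)$ to be a multiple of $m+1$, with $B\ge3d+9$ and $T:=B^k\ge(m+1)D$.

Let $|\mathbb F|$ be the least power of $16$ that is at least $4Bh+12Td$. This field is constructible in polynomial time [Sho90]. Fix a set $H\subseteq\mathbb F$ of size $B$, a set $Z$ of size $|\mathbb F|/2$, and distinct elements $\alpha_1,\dots,\alpha_{2m+2}\notin Z$. Fix an efficient $s$-server scheme for $\{0,\dots,T-1\}$.

**The seed.** The seed $\xi$ consists of independent uniform $c_1,c_2\in\mathbb F^m$ and $\zeta_0,\zeta_1,\zeta_2\in Z$. Recall that $c_0$ is the initial configuration. Put $\bar0=1$, $\bar1=2$ and $\bar2=1$. For $b\in\{0,1,2\}$, let $\gamma_b$ be the curve of degree at most $2m+2$ with
$$\gamma_b(\alpha_i)=\nu_i(c_b)\quad(1\le i\le2m+2),\qquad\gamma_b(\zeta_b)=c_{\bar b}.$$

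The position $\zeta_b$ is independent of $\gamma_b$. To see this, write $\gamma_b(X)=\gamma^\circ(X)+v\prod_i(X-\alpha_i)$, where $\gamma^\circ$ has smaller degree and depends only on $c_b$. Given $c_b$ and $\zeta_b$, the point $c_{\bar b}$ is uniform, and hence so is $v$.

**The table.** We use formal variables $Y_{\ell,b}$ for $0\le\ell<2T$. For $0\le\ell<T$, we also use as variables the coefficients of a univariate polynomial $C_{\ell,b}$ of degree at most $d$. There are at most $B^{k+1}$ variables, which we index by $H^{k+1}$. The *true table* assigns
$$Y_{\ell,b}=V_\ell(c_b),\qquad C_{\ell,b}=V_\ell\circ\gamma_b,$$
and zero to unused indices.

A *form* is a polynomial in these variables of degree at most two, without constant term. A *claim* is a form together with a proposed value. The following forms vanish on the true table:
$$\mathrm{Gate}_{\ell,b}=Y_{\ell+1,b}-f_{\ell,c_b}\big(C_{\ell,b}(\alpha_1),\dots,C_{\ell,b}(\alpha_{2m+2})\big),$$
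$$\mathrm{Meet}_{\ell,b}=C_{\ell,b}(\zeta_b)-Y_{\ell,\bar b}.$$

**Reads.** There are $k+6$ reads. Each read $\rho$ has a *hint* and, for each target $\ell<T$, a list of variables $W_\rho(\ell)$ called its *window*.

- For $1\le i\le k$, *level read $i$* has hint $(c_1,c_2)$. Its window consists of the triples $(Y_{\ell+jB^{k-i},b})_{b=0,1,2}$ for $0\le j\le B$.
- For each $b$, there are a *first* and a *second curve-$b$ read*. Both have hint $\gamma_b$, and their window lists the coefficients of $C_{\ell,b}$.

The hint determines the true values of the window.

**Provers.** There is a *reader* $(\rho,t)$ for each read $\rho$ and each $t\in[s]$. There is an *auditor* $(t,t',i)$ for all $t,t'\in[s]$ and $i\in[h]$. There is one *anchor*. This makes $O(s^2k)$ provers.

**The test.** The verifier draws $(t,t')\in[s]^2$ uniformly and runs *test $(t,t')$*, defined next. Unused provers receive a dummy question, and malformed answers are read as zeros.

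The test draws $\xi$, a uniform query $y_\rho\in\mathcal Y$ for each read, and a uniform $r\in\mathbb F^h$, all independently. It consults reader $(\rho,t')$ for the three second curve reads, and reader $(\rho,t)$ for all other reads. A consulted reader receives its hint and $y_\rho$. It should return the true values of the list of forms
$$L_\rho=\sum_{\ell<T}\chi_{y_\rho}(\ell)\,W_\rho(\ell).$$

The test then collects these polynomially many claims.

1. Each form in each $L_\rho$ has the value returned for it.
2. For each $b$, each product of a form from the first curve-$b$ list with a form from the second has the product of the two returned values.
3. For each $b$, with $y$ the query of the first curve-$b$ read, the forms $\sum_\ell\chi_y(\ell)\mathrm{Gate}_{\ell,b}$ and $\sum_\ell\chi_y(\ell)\mathrm{Meet}_{\ell,b}$ have value $0$.
4. $Y_{0,b}$ has value $V_0(c_b)$ for each $b$, and $Y_{T,0}$ has value $1$.

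It audits all claims by sumcheck, using the same challenges $r$. For a form $\Phi$, define two arrays on $H^{k+1}\times H^{k+1}$, using a fixed order of the indices.

- $\Lambda(v,v')$ is the coefficient of the product of variables $v$ and $v'$ if $v\le v'$, and is zero otherwise.
- $\lambda(v,v')$ is the coefficient of variable $v$ if $v'$ is the least index, and is zero otherwise.

Let $\hat\Lambda$, $\hat\lambda$ and $\hat Y$ be the extensions of these arrays and of the true table to polynomials of individual degree below $B$. Both $\hat\Lambda$ and $\hat\lambda$ depend linearly on $\Phi$. The true value of $\Phi$ is the sum over $H^h$ of
$$G_\Phi(v,v')=\hat\Lambda(v,v')\hat Y(v)\hat Y(v')+\hat\lambda(v,v')\hat Y(v).$$

Auditor $(t,t',i)$ receives $\xi$, all the $y_\rho$, and $r_1,\dots,r_{i-1}$. For each claim it returns a polynomial $g_i$ of degree below $2B$. The honest answer is
$$g_i(X)=\sum_{u\in H^{h-i}}G_\Phi(r_1,\dots,r_{i-1},X,u).$$
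The anchor receives only $\xi$ and $r=(v,v')$. It returns two field elements $a,a'$, honestly $\hat Y(v)$ and $\hat Y(v')$.

The test passes if, for every claim,
$$\sum_{x\in H}g_1(x)=\text{the claimed value},\qquad\sum_{x\in H}g_{i+1}(x)=g_i(r_i)\quad(i<h),\qquad g_h(r_h)=\hat\Lambda(r)aa'+\hat\lambda(r)a.\tag{2}$$

The values $\hat\Lambda(r)$ and $\hat\lambda(r)$ depend only on the input and the coins, and are computable in polynomial space. For now we let the verifier compute them. If $w\in L$, all claims made by honest provers are true, and the verifier always accepts.

### B.2 The doubter's interrogation

Assume $w\notin L$ and fix a no-signaling strategy. Let $\varepsilon_{t,t'}$ be the probability that test $(t,t')$ fails.

The doubter draws $\xi$. To *perform read $\rho$ at target $\ell$*, it draws a fresh uniform $z_\rho\in\mathcal Y$. It sends each reader $(\rho,t)$ the hint and the query $\pi_{\ell,t}(z_\rho)$. It then combines their answers with the coefficients $\beta_t(\ell,z_\rho)$. We call the result the *decoded window*.

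The doubter starts with $\ell_1=0$. For $i=1,\dots,k$, it performs level read $i$ at target $\ell_i$. Call a decoded triple *correct* if it agrees with the true table. Let $j_i<B$ be least such that triple $j_i$ is correct and triple $j_i+1$ is not, taking $j_i=0$ if there is no such index. Set
$$\ell_{i+1}=\ell_i+j_iB^{k-i}.$$
It then performs all six curve reads at the *final target* $\ell=\ell_{k+1}<T$.

Finally, it draws $r$ and questions the auditors in increasing order of $i$, followed by the anchor. Auditor $(t,t',i)$ receives $\xi$, the queries already sent to the readers consulted by test $(t,t')$, and $r_1,\dots,r_{i-1}$. The transcript now contains an execution of each of the $s^2$ tests.

**Lemma 11.** *In this interrogation, test $(t,t')$ fails with probability $\varepsilon_{t,t'}$.*

*Proof.* For each read, draw in advance the query of the reader that this test consults, uniformly from $\mathcal Y$. When the target becomes known, recover $z_\rho$ by inverting the corresponding permutation. The recovered $z_\rho$ is uniform and independent of the transcript so far. The distribution of the interrogation is therefore unchanged.

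All questions in test $(t,t')$ are now functions of the coins alone, and they are distributed as the verifier draws them. Apply Lemma 4(a). ∎

By (1), the following *derived claims* are linear combinations of claims from the $s^2$ tests.

- **(E1)** Every variable in a window that was read has its decoded value.
- **(E2)** The product of two coefficients of $C_{\ell,b}$ has the product of their decoded values, taken from the first and second curve-$b$ read respectively.
- **(E3)** $\mathrm{Gate}_{\ell,b}$ and $\mathrm{Meet}_{\ell,b}$ have value $0$ at the final target $\ell$.
- **(E4)** $Y_{0,b}$ has value $V_0(c_b)$, and $Y_{T,0}$ has value $1$.

For (E1) and (E3), combine over the server index of the relevant read, keeping the other index fixed. For (E2), combine over all $(t,t')$, using the products of the two reads' decoding coefficients.

Call the derived claims *inconsistent* if some linear combination of them has the zero form and a nonzero value.

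**Lemma 12.** *The probability that all tests pass and the derived claims are inconsistent is at most $2Bh/|\mathbb F|$.*

*Proof.* Condition on the transcript of the reads, and suppose the claims are inconsistent. Fix a combination that witnesses this, expressed in the claims of the tests. Apply its coefficients to the auditors' polynomials, obtaining $g_1,\dots,g_h$.

Suppose all tests pass. By (2) and linearity, $\sum_Hg_1\ne0$ and $\sum_Hg_{i+1}=g_i(r_i)$ for $i<h$. Moreover $g_h(r_h)=0$, because the combined form is zero and all tests use the same anchor values.

Hence, for some $i$, the polynomial $g_i$ is nonzero and $g_i(r_i)=0$. Each $g_i$ is fixed before any question depends on $r_i$. So for each $i$ this has probability at most $2B/|\mathbb F|$. ∎

**Lemma 13.** *With probability at least $1-6Td/|\mathbb F|$, there is no $b$ for which the first curve-$b$ read decodes to a polynomial $C\ne V_\ell\circ\gamma_b$ with $C(\zeta_b)=V_\ell(c_{\bar b})$.*

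*Proof.* Fix $b$ and a possible value $\ell$ of the final target. Let $q$ be the questions that the $s$ readers of this read receive when the target is $\ell$. They depend only on $\gamma_b$ and $z_\rho$.

For fixed coins, Lemma 4(b) bounds by $p(a\mid q)$ the probability that the target is $\ell$ and these readers answer $a$. The polynomial $C$ is determined by $\ell$, $z_\rho$ and $a$.

Given $\gamma_b$ and $z_\rho$, the position $\zeta_b$ is uniform on $Z$. If $C\ne V_\ell\circ\gamma_b$, the two polynomials agree at $\zeta_b$ with probability at most $d/|Z|=2d/|\mathbb F|$. Sum over $a$ with weights $p(a\mid q)$, and then over the $3T$ choices of $b$ and $\ell$. ∎

### B.3 The main proof

*Proof of Proposition 6.* Let $w\notin L$, and suppose the derived claims are consistent. By (E1), a variable that appears in two windows has the same decoded value in both.

By (E4), triple $0$ of level read $1$ is correct. Triple $B$ is incorrect, since $V_T(c_0)=0$. So the index $j_1$ is found as intended. Triples $0$ and $B$ of level read $i+1$ concern the same variables as triples $j_i$ and $j_i+1$ of level read $i$. By induction, every $j_i$ is found as intended.

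At the final target $\ell$, the decoded triple $(Y_{\ell,b})_b$ is therefore correct, while the decoded value $x$ of some $Y_{\ell+1,b}$ is incorrect. Both curve-$b$ reads decode to the same polynomial $C$.

The form $\mathrm{Gate}_{\ell,b}$ is a linear combination of forms that receive values in (E1) and (E2). Consistency with (E3) gives
$$x=f_{\ell,c_b}\big(C(\alpha_1),\dots,C(\alpha_{2m+2})\big).$$
Since $x\ne V_{\ell+1}(c_b)$, Lemma 8 implies $C\ne V_\ell\circ\gamma_b$. Consistency with $\mathrm{Meet}_{\ell,b}=0$ gives $C(\zeta_b)=V_\ell(c_{\bar b})$. This is the event bounded in Lemma 13.

Thus every transcript either fails a test or falls into the event bounded by Lemma 12 or Lemma 13. By Lemma 11,
$$1\le\sum_{t,t'}\varepsilon_{t,t'}+\frac{2Bh+6Td}{|\mathbb F|}\le\sum_{t,t'}\varepsilon_{t,t'}+\frac12.$$
The verifier therefore rejects with probability at least $1/(2s^2)$.

For (b), take $s=k+1$ in Lemma 9 and apply Lemma 10.

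For (a), take $s=4$ and run $64$ independent copies on disjoint sets of provers. Conditioned on the questions and answers of the earlier copies, the provers of the next copy are still no-signaling. The soundness error is at most $(31/32)^{64}<1/4$. Lemma 10 then gives a polynomial-time verifier with error at most $1/2$. ∎

## C Proofs with $k$ Provers Are in Alternating Time $n^{O(k)}k^{O(k^2)}$

### C.1 Responders, doubters and bets

Fix a $k$-prover game $G$; notation in this appendix is independent of Appendix B. A *query* is a pair $x=(i,q)$, asking $q$ to prover $i$. A *history* $h=(x_1,a_1,\dots,x_j,a_j)$ lists queries to distinct provers with their answers. It is *complete* if $j=k$. Its *view* $[h]$ is the unordered set of its query–answer pairs. For complete histories, write $\sigma\sim\tau$ if $[\sigma]=[\tau]$.

A *responder* $P$ draws an answer given $(h,x)$, and $P(h)$ is the product of its probabilities along $h$. Thus $P(\emptyset)=1$ and $\sum_aP(h,x,a)=P(h)$. A *doubter* $D$ draws the next query given $h$, and $D(h)$ is the product of its probabilities along $h$. For all $P$ and $D$,
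$$\sum_\sigma D(\sigma)P(\sigma)=1.\tag{3}$$

Let $M$ be the doubter who samples $q\sim\mu$ and asks the provers in the order $1,\dots,k$. Put $c(\tau)=M(\tau)\,\mathrm{acc}(\tau)$ and $\mathrm{val}(P)=\sum_\tau c(\tau)P(\tau)$. An optimal no-signaling strategy gives a responder $P^*$ with $\mathrm{val}(P^*)=\omega(G)$ and $P^*(\sigma)=P^*(\tau)$ whenever $\sigma\sim\tau$.

We compare two responders, and define the doubter's gain as
$$\Gamma(P,P';D)=\sum_{\sigma\sim\tau}D(\sigma)\big(P(\sigma)-P'(\tau)\big)_+.$$
The sum is over ordered pairs, including $\sigma=\tau$. Put $K=(4k)^k+1$.

**Lemma 14.** *For all responders $P,P'$, we have $\omega(G)\ge\mathrm{val}(P')-K\max_D\Gamma(P,P';D)$.*

*Proof.* Let $\delta$ be the maximum. For a view $s$, put $m(s)=\min_{[h]=s}P'(h)$. Extending a minimizing history shows that $\sum_am(s+(x,a))\le m(s)$.

For complete $\sigma$ we have $m([\sigma])\ge P(\sigma)-\sum_{\tau\sim\sigma}(P(\sigma)-P'(\tau))_+$. By (3), every doubter $D$ therefore satisfies
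$$\sum_\sigma D(\sigma)\,m([\sigma])\ge1-\delta.\tag{4}$$

Define $z(s)=m(s)$ on complete views, and $z(s)=\min_x\sum_az(s+(x,a))$ on the others. Put $R=m-z$. Backward induction gives $R\ge0$. The minimizing queries define a doubter, so (4) gives $R(\emptyset)\le\delta$.

Fix $q\in Q^k$, a view $s$ that agrees with $q$, and a set $U$ of provers outside $s$. For a function $\varphi$ on views, let $\varphi_U(s)$ be the sum of $\varphi$ over all extensions of $s$ by answers of $U$ to $q_U$. Then $z(s)\le z_U(s)\le m_U(s)\le m(s)$, and hence
$$0\le m(s)-m_U(s)\le R(s),\qquad0\le R_U(s)\le R(s).\tag{5}$$

Set $\varphi(s)=m(s)+(4k)^{k-|s|}R(s)$. For $b\in(A\cup\{\bot\})^k$, let $S$ be the set of provers with $b_i\ne\bot$, and let $s$ be their view under $(q,b)$. Define
$$p(b\mid q)=\sum_{U\subseteq[k]\setminus S}(-1)^{|U|}\varphi_U(s).$$

Sum this expression over $b_i$. The terms with $b_i\ne\bot$ cancel the terms with $b_i=\bot$ and $i\in U$. What remains is the same formula for the provers $[k]\setminus\{i\}$, and it does not involve $q_i$. Iterating, we see that $p$ satisfies all no-signaling equalities and has total mass $\varphi(\emptyset)\le1+(4k)^k\delta$.

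We next check that $p\ge0$. If $S=[k]$, then $p(b\mid q)=m(s)$. Otherwise let $j=k-|S|\ge1$. The signs sum to zero, so by (5) the terms in $m$ contribute at least $-2^{j-1}R(s)$. The terms in $R$ contribute at least
$$(4k)^jR(s)\Big(1-\sum_{u\ge1}\binom ku(4k)^{-u}\Big)\ge\tfrac12(4k)^jR(s)\ge2^{j-1}R(s).$$

Normalize $p$ and replace each $\bot$ by a fixed answer. This gives a no-signaling strategy of value at least $v/(1+(4k)^k\delta)$, where $v=\sum_\tau c(\tau)m([\tau])\le1$. This is at least $v-(4k)^k\delta$.

Finally, $c\le M$ and $m([\tau])\le P'(\tau)$. Applying (3) and (4) to $M$ gives $v\ge\mathrm{val}(P')-\delta$. ∎

### C.2 Computing the second responder

**Lemma 15.** *Given $P$ and $D$ with positive probabilities, one can compute a responder $P'$ and numbers $\theta(\sigma,\tau)\in[0,1]$, for $\sigma\sim\tau$, such that:*

*(i) $\theta(\sigma,\tau)\,(P(\sigma)-P'(\tau))=(P(\sigma)-P'(\tau))_+$;*

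*(ii) $P'$ maximizes $\mathrm{val}(\tilde P)+K\sum_{\sigma\sim\tau}D(\sigma)\theta(\sigma,\tau)\tilde P(\tau)$ over all responders $\tilde P$.*

*The computation has $O(k)$ parallel stages of sorting, addition and comparison, followed by one stage of division.*

*Proof.* Define concave piecewise-linear functions on $[0,\infty)$, from the leaves upward:
$$F_\tau(z)=c(\tau)z+K\sum_{\sigma\sim\tau}D(\sigma)\min(P(\sigma),z),$$
$$F_{h,x}(z)=\max\Big\{\sum_aF_{h,x,a}(z_a):z_a\ge0,\ \sum_az_a=z\Big\},\qquad F_h=\sum_xF_{h,x}.$$

Store each function by the lengths and slopes of its pieces. A sum is computed by merging breakpoints. To compute $F_{h,x}$, sort the children's pieces by decreasing slope and stop at the first infinite piece. The first $z$ units of this list give an optimal split of $z$. The number of pieces never exceeds their total at the leaves.

Let $\partial F(z)$ be the interval between the right and left derivatives, with left derivative $+\infty$ at zero. Then $\partial F_h(z)=\sum_x\partial F_{h,x}(z)$. If $(z_a)$ is an optimal split of $z$, every $\lambda\in\partial F_{h,x}(z)$ also lies in each $\partial F_{h,x,a}(z_a)$. This follows by varying $z_a$ alone in the definition of $F_{h,x}$.

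Now go downward, starting with $P'(\emptyset)=1$ and any $\lambda(\emptyset)\in\partial F_\emptyset(1)$. At $h$, write $\lambda(h)=\sum_x\lambda(h,x)$ with $\lambda(h,x)\in\partial F_{h,x}(P'(h))$. To do so, start at the lower endpoints and distribute the remainder by prefix sums. At $(h,x)$, split $P'(h)$ optimally into the values $P'(h,x,a)$, and put $\lambda(h,x,a)=\lambda(h,x)$.

At a leaf, $\lambda(\tau)\in\partial F_\tau(P'(\tau))$. We can therefore write
$$\lambda(\tau)=c(\tau)+K\sum_{\sigma\sim\tau}D(\sigma)\theta(\sigma,\tau)+e(\tau),$$
where $\theta$ satisfies (i), $e(\tau)\ge0$, and $e(\tau)=0$ unless $P'(\tau)=0$.

For every responder $\tilde P$, summing level by level gives $\sum_\tau\lambda(\tau)\tilde P(\tau)=\lambda(\emptyset)$. The objective in (ii) thus equals $\lambda(\emptyset)-\sum_\tau e(\tau)\tilde P(\tau)$, which $P'$ maximizes. ∎

### C.3 Learning on nested time scales

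The doubter and the responder move alternately in a tree with $2k$ levels and branching at most $N=\max(k|Q|,|A|,2)$. Let $1/\eta\ge2$ be an integer, and put $J=\lceil\log_2N\rceil/\eta^2$.

Rounds are indexed by $t\in[J]^{2k}$ in lexicographic order. In round $t$ the players choose $P^t$ and $D^t$. They then receive payoff vectors $u_P^t$ and $u_D^t$ on the complete histories, with entries in $[0,1]$. These vectors may depend on their choices.

Each node plays its moves with probabilities proportional to positive weights. For a move $a$, let $g^t(a)$ be the expected payoff of the node's owner when play continues from $a$ under $(P^t,D^t)$.

A node at level $i$ resets its weights to $1$ whenever $(t_1,\dots,t_{i-1})$ changes. After each block of rounds with $(t_1,\dots,t_i)$ constant, it multiplies the weight of $a$ by $1+\eta\gamma(a)$. Here $\gamma(a)$ is obtained by rounding each $g^t(a)$ down to a multiple of $\eta$, averaging over the block, and rounding down again.

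**Lemma 16.** *For every responder $P$,*
$$\operatorname*{avg}_t\sum_\sigma D^t(\sigma)\big(P(\sigma)-P^t(\sigma)\big)u_P^t(\sigma)\le4k\eta.$$
*The symmetric bound holds for every doubter.*

*Proof.* Consider one node between resets, playing distributions $\beta^1,\dots,\beta^J$. We use the standard potential argument [AHK12]. The logarithm of the final total weight is at most $\ln N+\eta\sum_j\langle\beta^j,\gamma^j\rangle$. For each move $a$, it is at least $\eta\sum_j\gamma^j(a)-\eta^2J$. The average regret is therefore at most $2\eta$ for the rounded gains, and at most $4\eta$ for the exact block averages.

Now replace $P^t$ by $P$ one level at a time, from the root downward. The change in payoff at level $i$ is
$$\sum_v\pi^t(v)\,\big\langle P(\cdot\mid v)-P^t(\cdot\mid v),\,g_v^t\big\rangle,$$
where $\pi^t(v)$ is the probability of reaching node $v$ under $(P,D^t)$.

These probabilities sum to one and depend only on $(t_1,\dots,t_{i-1})$. They are thus constant between resets at level $i$. Each of the responder's $k$ levels contributes at most $4\eta$ on average. The proof for the doubter is the same. ∎

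### C.4 The main proof

*Proof of Proposition 7.* Let $G=G_w$, and let $\varepsilon$ be a third of the gap. Put $\eta=1/\lceil8k\cdot k!\,K/\varepsilon\rceil$ and $\rho=4k\eta\cdot k!$, so that $K\rho\le\varepsilon/2$.

Run the procedure of Section C.3. In round $t$, apply Lemma 15 to $(P^t,D^t)$ to obtain $P'^t$ and $\theta^t$. Use the payoffs
$$u_P^t(\sigma)=1-\frac1{k!}\sum_{\tau\sim\sigma}\theta^t(\sigma,\tau),\qquad u_D^t(\sigma)=\frac1{k!}\sum_{\tau\sim\sigma}\Big(1-\frac{P'^t(\tau)}{P^t(\sigma)}\Big)_+.$$
Write
$$\Gamma^t=\Gamma(P^t,P'^t;D^t),\qquad\Phi^t=\mathrm{val}(P'^t)-K\Gamma^t,\qquad\hat\omega=\operatorname*{avg}_t\Phi^t.$$
We show that $|\hat\omega-\omega(G)|\le K\rho$.

**Lower bound.** Apply Lemma 15(ii) with $\tilde P=P^*$, and subtract $K\sum_{\sigma\sim\tau}D^t(\sigma)\theta^t(\sigma,\tau)P^t(\sigma)$ from both sides. Using (i) and $P^*(\tau)=P^*(\sigma)$, we obtain
$$\Phi^t\ge\omega(G)-K\sum_{\sigma\sim\tau}D^t(\sigma)\theta^t(\sigma,\tau)\big(P^t(\sigma)-P^*(\sigma)\big).$$
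By (3) and Lemma 16, the sum averages to at most $\rho$. Hence $\hat\omega\ge\omega(G)-K\rho$.

**Upper bound.** For every doubter $D$, Lemma 16 gives
$$\operatorname*{avg}_t\Gamma(P^t,P'^t;D)\le\operatorname*{avg}_t\Gamma^t+\rho.$$
Let $\bar P$ and $\bar P'$ be the averages of the functions $P^t$ and $P'^t$. They are again responders. By convexity, the same bound holds for $\Gamma(\bar P,\bar P';D)$. Lemma 14 now gives $\omega(G)\ge\hat\omega-K\rho$.

Rounding each $\Phi^t$ to within $\varepsilon/2$ yields an estimate of $\omega(G)$ with error at most $\varepsilon$. This decides the input.

**Resources.** The tree has $2^{\mathrm{poly}(n)}$ nodes, and the entries of $G_w$ are computable in polynomial space. Since $J=k^{O(k)}\mathrm{poly}(n)$, the number of rounds is
$$J^{2k}=n^{O(k)}k^{O(k^2)}\le2^{\mathrm{poly}(n)}.$$

Only weights and sums of rounded numbers pass from one round to the next. Their lengths are at most $2^{\mathrm{poly}(n)}$. Within a round, we first clear the denominators of $P^t$, $D^t$ and $c$. The $O(k)$ stages of Lemma 15 then only sort, add, subtract and compare integers. All other steps use a constant number of stages of division, iterated addition and iterated multiplication.

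These operations are in logspace-uniform NC. A round is therefore a circuit of size $2^{\mathrm{poly}(n)}$ and depth $\mathrm{poly}(n)$, whose wiring is computable in polynomial space. Composing the rounds gives a circuit of size $2^{\mathrm{poly}(n)}$ and depth $n^{O(k)}k^{O(k^2)}$.

An alternating machine evaluates this circuit from the output, keeping one gate name and its claimed value at a time. It checks wiring and input bits in alternating polynomial time, which equals polynomial space [CKS81]. It thus uses polynomial space and time $n^{O(k)}k^{O(k^2)}$. ∎
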